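\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\allowdisplaybreaks

\title{Exact Criteria for Chaos\\ in Closed Scalar Field Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The closed FRW model with a minimally coupled scalar field is studied
analytically. We prove that it is chaotic for a general class of
single-well potentials whose asymptotic steepness is below a critical
value. For power-law and hyperbolic cosine potentials we determine exactly
which two-sided sequences of large and small field oscillations occur, and
prove that the Page point criterion for chaos is necessary and sufficient.
The critical steepness jumps by a factor $3/2$ as soon as the energy
parameter becomes negative. We also give an explicit positive value of
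this parameter above which chaos is impossible.
\end{abstract}

\section{Introduction}

A dynamical system can be chaotic even when its typical trajectories soon
leave the region of complicated motion. A closed
Friedman--Robertson--Walker (FRW) Universe with a massive scalar field is a
standard cosmological example. Its contraction can end in a bounce
\cite{PF,Star}, and it has periodic solutions \cite{Hawking}. Page
\cite{Page} conjectured that it also has uncountably many aperiodic,
perpetually bouncing solutions, forming a set of positive Hausdorff
dimension. Schmidt \cite{Schmidt} found families of solutions that stay
near a periodic one in one time direction, but remarked that most of the
sets in Page's construction might be empty. The bouncing trajectories were
later classified numerically \cite{KKT}, and a topological entropy was
calculated from coding rules inferred from numerical integration
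\cite{CS,KKST}.

Other potentials were considered in \cite{steep,PT}. Toporensky \cite{T}
summarized this work and extended it to a non-zero ``energy parameter''
$C$. According to his numerical results and a local criterion based on
Page points, the potential $M_0^4(\cosh(\varphi/\varphi_0)-1)$ gives chaos
at $C=0$ when $\varphi_0>\sqrt{3/16\pi}\,m_P$. He found also that the
critical $\varphi_0$ tends to $m_P/\sqrt{12\pi}$ as $C\to-\infty$, and
that a large positive $C$ destroys chaos. Later results include
numerically found islands of stability \cite{TT}, non-integrability
theorems \cite{MPSS}, and horseshoes obtained by splitting homoclinic
connections in related FRW Hamiltonians \cite{Butler}. We know of no proof
of positive entropy for the model of \cite{Page,T}, even for the massive
field.

In the present paper we prove chaos for a general class of potentials,
without a small parameter or numerical integration. We show that the
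threshold at $C=0$ is exact, and that the value $m_P/\sqrt{12\pi}$ is the
exact threshold for \emph{every} negative $C$. The main observation is
that the map between successive turning points of the field is a monotone
twist map. The treatment of such maps by recurrence relations and
supersolutions is due to Angenent \cite{A1,A2}, and our fixed point
argument is a version of the Poincar\'e--Miranda theorem. Coding by the
lengths of long excursions is familiar from the Sitnikov problem
\cite{Moser}.

\section{Equations of motion and turning points}

Let $a$ be the scale factor, $\varphi$ the field, $V$ its potential and
$m_P$ the Planck mass. Put
\[
x=\sqrt{\frac{4\pi}{3}}\,\frac{\varphi}{m_P},\qquad
W(x)=\frac{8\pi V(\varphi)}{3m_P^2},\qquad y=\dot x,\qquad
H=\frac{\dot a}{a},\qquad E=y^2+W .
\]
The system of \cite{T} and its first integral become
\begin{equation}\label{sys}
\dot y=-3Hy-\frac{W'}{2},\qquad
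\frac{\ddot a}{a}=W-2y^2-\frac{c}{2a^3},\qquad
H^2+\frac1{a^2}=E+\frac{c}{a^3},
\end{equation}
where $c=8\pi C/(3m_P^2)$. A positive $C$ describes dust, as in the
discussion in \cite{T} (the first integral displayed there has the
opposite sign). We measure the steepness of the potential by
\[
k(x)=\frac{W'}{2W}=\sqrt{\frac{3m_P^2}{16\pi}}\,
\frac{V'(\varphi)}{V(\varphi)} .
\]
The Page points are the roots of $k=1$.

Throughout the paper $W$ is an even $C^2$ function with $W(0)=0$, $W'>0$
for $x>0$, and $\liminf_{x\to0}xk(x)\ge1$. The last condition holds at any
smooth minimum of finite order. For a given $C$ we call the system
\emph{chaotic} if the region $a>0$ contains a compact invariant set with
positive topological entropy. We call it \emph{regular} if this region
contains no non-empty compact invariant set. In particular, a regular
system has no periodic solutions.

One identity will be used several times. For a continuous, piecewise $C^1$
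function $f(x)$ put
\[
\Omega(x)=\exp\Big(2\int_0^x f\Big),\qquad P=a\,\Omega\,(H+fy).
\]
Differentiation using \eqref{sys} gives
\begin{equation}\label{P}
\dot P=a\,\Omega\Big[(1-fk)W+(f'+2f^2-2)y^2-\frac{c}{2a^3}\Big].
\end{equation}

From now until Section~\ref{secC} we assume $c\le0$. The quantity
$D=E-H^2=a^{-2}+|c|a^{-3}$ then determines $a$, and we can write
$a^{-2}+\frac32|c|a^{-3}=g(D)$. We have
\[
g(0)=0,\qquad g'=\frac{4a+9|c|}{4a+6|c|}\in\big[1,\tfrac32\big),\qquad
D\le g(D)\le\tfrac32D .
\]
Setting $g(D)=D$ for $D<0$, we obtain a $C^1$ system on $\mathbb R^3$:
\begin{equation}\label{red}
\dot x=y,\qquad \dot y=-3Hy-\tfrac12W',\qquad \dot H=g(D)-3y^2 .
\end{equation}
It implies $\dot E=-6Hy^2$ and $\dot D=-2Hg(D)$. We work in the invariant
set $D\ge0$, $E>0$, and put $u=H/\sqrt E\in[-1,1]$. Trajectories with
$|u|<1$ are the solutions of \eqref{sys}, and we call them \emph{closed}
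(the word refers to the spatial geometry). Those with $u=\pm1$ describe an
expanding or contracting \emph{flat} Universe. The system has the
symmetries $(x,y)\to(-x,-y)$ and $(t,y,H)\to(-t,-y,-H)$.

A \emph{turning point} is a point with $y=0$. It is specified by its
\emph{amplitude} $\xi=|x|>0$ and by $u$, and by symmetry we may take
$x=-\xi$. The subsequent motion with $y>0$ will be called a \emph{swing}.
Along it
\begin{equation}\label{sw}
y_x=-3H-\frac{W'}{2y},\qquad H_x=\frac{g(D)}{y}-3y,\qquad |E_x|\le6E .
\end{equation}
The last inequality keeps $E$ away from $0$ and $\infty$ on bounded
intervals of $x$. A swing cannot last forever with $x$ bounded, because
its limit set would have $y=W'=0$, that is, $E=0$. So either
$x\to+\infty$, or the swing ends at a turning point $x=A>0$, where
$\dot y<0$. In the first case we put $A(\xi,u)=\infty$. In the second we
denote the new turning point by $T(\xi,u)=(A,u')$. By transversality and
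continuous dependence, $A$ is a continuous function with values in
$(0,\infty]$, and $T$ is $C^1$ where it is defined.

\begin{lemma}\label{twist}
If $u_1<u_2$ and $A(\xi,u_1)<\infty$, then $A(\xi,u_2)<A(\xi,u_1)$.
\end{lemma}

\begin{proof}
Compare the two swings at equal $x$. The difference $d=y_1-y_2$ satisfies
\begin{equation}\label{d}
d_x=3(H_2-H_1)+\frac{W'}{2y_1y_2}\,d,\qquad d(-\xi)=0 .
\end{equation}
Near the start $H_2>H_1$ and $W'<0$, so $d_x>0$ wherever $d\le0$. Hence
$d>0$ just after the start.

Suppose that one of the inequalities $d>0$, $H_2>H_1$ fails for the first
time while $y_1,y_2>0$. By uniqueness they do not fail together. If $d=0$,
then $d_x>0$ by \eqref{d}, which is impossible. If $H_1=H_2$, then
$(H_2-H_1)_x>0$, because the $y$-derivative of $g(y^2+W-H^2)/y-3y$ is
$2g'-3-g/y^2<0$. This is also impossible. Thus
$A(\xi,u_2)\le A(\xi,u_1)$. Equality would force $d\to0$ at the common
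endpoint, whereas $d$ is positive and increasing for $x>0$ by \eqref{d}.
\end{proof}

Let $F(\xi)=A(\xi,1)$ be the amplitude map of the expanding flat Universe.
Since $E$ decreases there, $F(\xi)<\xi$, and so $F^n(\xi)\to0$. Time
reversal gives $A(F(\xi),-1)=\xi$. Hence $F$ is increasing, and
$A(\cdot,-1)$ is finite exactly on the range of $F$.

For $\xi,\xi'>0$ let $U(\xi,\xi')$ be the solution $u$ of
$A(\xi,u)=\xi'$. We complete the definition by $U=1$ if
$\xi'\le A(\xi,1)$ and $U=-1$ if $\xi'\ge A(\xi,-1)$. By
Lemma~\ref{twist}, $U$ is continuous and non-increasing in $\xi'$.
Moreover,
\begin{equation}\label{edge}
U(\xi,\xi')=1\iff \xi'\le F(\xi)\iff U(\xi',\xi)=-1 .
\end{equation}
By time reversal, a swing from amplitude $\xi$ to amplitude $\xi'$ arrives
with $u'=-U(\xi',\xi)$. Therefore $(\xi_j)$ is a sequence of successive
amplitudes of a closed trajectory if and only if
$|U(\xi_j,\xi_{j\pm1})|<1$ and
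\begin{equation}\label{rec}
\Phi_j:=U(\xi_j,\xi_{j-1})+U(\xi_j,\xi_{j+1})=0 .
\end{equation}
By \eqref{edge}, for each $\xi$ there is exactly one closed swing from
$-\xi$ to $\xi$. The product of the two symmetries maps it to itself, so
\emph{this symmetric swing has $H=0$ at $x=0$}.

The next lemma expresses the recollapse of a closed Universe.

\begin{lemma}\label{small}
There is $\delta>0$ such that $A(\xi,u)<\infty$ and $U(\xi,\xi)>0$ for
$\xi\le\delta$, and no closed trajectory has an infinite sequence of
successive amplitudes all at most $\delta$.
\end{lemma}

\begin{proof}
Take $f=3x/2$. Since $a^{-2}\le E$, the bracket in \eqref{P} is at most
\[
\big(1-\tfrac32xk\big)W+\big(\tfrac92x^2-\tfrac12\big)y^2
+\tfrac12|c|E^{3/2}.
\]
Choose $\delta_1\le1/3$ so small that in the region $E\le W(\delta_1)$
this expression is at most $-E/4$ and $|c|/a\le3$. In that region $\Omega$
is bounded, $\Omega\ge1$, and
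\[
\dot P\le-\frac1{4a},\qquad
\Big|\frac P\Omega-\dot a\Big|\le\frac{a\sqrt E}{2}\le\frac{|\dot a|}2+1 .
\]
A closed trajectory that remained there would exist for all $t\ge0$. Then
$P$, and hence $\dot a$, would be bounded above. It would follow that
$\int dt/a=\infty$, so $P\to-\infty$ and $\dot a\to-\infty$. This
contradicts $a>0$.

Now take $\delta$ with $e^{12\delta_1}W(\delta)<W(\delta_1)$. By
\eqref{sw}, a swing with $\xi\le\delta$ stays in the region
$E<W(\delta_1)$. This proves the first and the last assertion. On the
symmetric swing $P$ strictly decreases and vanishes at $x=0$, so $H>0$ at
its start. Thus $U(\xi,\xi)>0$.
\end{proof}

\section{Oscillations of large amplitude}

We first give a condition under which a contracting Universe has no
further turning points.

\begin{lemma}\label{trap}
Let $x_1>0$ and $k\le\bar k$ on $[x_1,\infty)$. If a swing reaches $x_1$
with $W\le y^2$ and $3Hy+\bar kE<0$, then $A=\infty$.
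\end{lemma}

\begin{proof}
With $Z=W/y^2$ the assumptions read $Z\le1$ and
$3u+\bar k\sqrt{1+Z}<0$. From \eqref{red},
\[
Z_x=2Z\sqrt{1+Z}\,\big(3u+k\sqrt{1+Z}\big),\qquad
\sqrt E\,\dot u=g(D)-\frac{3D}{1+Z}.
\]
While the second assumption holds, $Z$ decreases. Then $Z\le1$ and
$g\le\frac32D$ show that $u$ does not increase. So both assumptions
persist, and $y^2\ge W>0$ throughout.
\end{proof}

In the rest of this section and in the next one we suppose that
$k_\infty=\lim_{x\to+\infty}k(x)$ exists and that
\begin{equation}\label{hyp}
\text{either}\quad C=0,\ \ k_\infty<1,\qquad\text{or}\quad
C<0,\ \ k_\infty<\tfrac32 .
\end{equation}
We can then fix $k_1<k_2\le3/2$ and $x_0>0$ such that
\begin{equation}\label{const}
k(x)\le k_1\ \text{ for } x\ge x_0,\qquad
g(D)\ge k_2D\ \text{ for } D\ge W(x_0)/6 .
\end{equation}
Indeed, if $k_\infty<1$ we take $k_2=1$. Otherwise $c<0$, the potential is
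unbounded, and $g(D)/D\to3/2$ as $D\to\infty$.

Consider the contracting flat swing from a large amplitude $X$. On it $E$
increases, and $y_x\ge3\sqrt{W(X)}$ for $x<0$. Hence $E\ge9X^2W(X)$ for
$x\ge0$. If $X$ is large enough, the swing reaches $x_0$ with $W<y^2$, and
then $3Hy+k_1E=\sqrt E\,(k_1\sqrt E-3y)<0$. These strict inequalities also
hold for nearby swings. By Lemma~\ref{trap},
\begin{equation}\label{X}
A(X,-u_*)=\infty\quad\text{for some } X>0,\ u_*\in[0,1).
\end{equation}
By Lemma~\ref{twist}, \eqref{X} remains true when $u_*$ is increased, and
$X$ is not in the range of $F$. So every pair satisfying \eqref{X} has the
properties
\begin{equation}\label{X2}
F(\xi)<X,\qquad U(X,\xi)>-u_*\qquad\text{for all }\xi>0 .
\end{equation}

A swing that starts from a very large amplitude with $H\ge0$ behaves quite
differently: it inflates and becomes almost flat.

\begin{lemma}\label{infl}
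Let $X$ satisfy \eqref{X}. For every $n$ there is $\Xi_n>X$ such that, for
all $u\in[0,1]$, the $n$ amplitudes following the turning point
$(\Xi_n,u)$ exist and are less than $X$.
\end{lemma}

\begin{proof}
Consider a swing with $\xi>x_0$ and $u\ge0$ on the interval
$-\xi<x\le-x_0$. At a point where $H=y$ we have $D=W$, so
$\dot H-\dot y=g(W)-|k|W>0$ by \eqref{const}. This includes the initial
point when $u=0$. Hence $s=H/y>1$.

At a point where $W=Hy$ we have $W=sy^2$ and $D=(1+s-s^2)y^2$. Using
$|k|\le\frac32$ and $g\le\frac32D$, we find there
\[
\frac{d}{dt}(W-Hy)=-|k|W(2y+H)+3y^3+3H^2y-yg(D)
\ge\tfrac32y^3(2s-1)(s-1)>0 .
\]
So the initial inequality $W>Hy$ persists. In particular $y^2<W$.

Put $r=D/W$. Then $s^2-1=(1-r)W/y^2$, so $r<1$ and $s-1/s>1-r$. If
$r\le1/6$, this gives $s>3/2$. If $r\ge1/6$, then $g(D)\ge k_2D$. In both
cases $sg(D)\ge k_2D$, and
\[
r_x=-\frac{2sg(D)}{W}+2|k|r\le-2(k_2-k_1)r .
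\]
Thus $D\to0$ at $x=-x_0$ as $\xi\to\infty$, uniformly in $u\in[0,1]$,
while $H>0$ and $y^2<W(x_0)$ there.

Every sequence of such swings with $\xi\to\infty$ therefore has a
subsequence that converges at $x=-x_0$ to an expanding flat trajectory.
The latter has a turning point with $x>0$, because $y_x\le-3\sqrt W$ for
$x>0$. Along the subsequence $T(\xi,u)\to(\xi',1)$ for some $\xi'>0$, and
the later amplitudes tend to $F(\xi'),F^2(\xi'),\dots$, which are less
than $X$.

It remains to bound the first amplitude. For large $\xi$ all these swings
arrive with $u'>u_*$. Then $A(\xi,u)\ne X$, since otherwise time reversal
would give $A(X,-u')<\infty$. As $A(\xi,1)<X$, continuity in $u$ gives
$A(\xi,u)<X$ on $[0,1]$.
\end{proof}

\section{The chaotic regime}

We now construct solutions in which the large oscillations occur at
prescribed places. By the \emph{gaps} of a set of integers we mean the
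differences of its consecutive elements.

\begin{theorem}\label{main}
Under \eqref{hyp} there are $X>0$ and an integer $N$ with the following
property. Let $\Lambda\subset\mathbb Z$ be unbounded in both directions,
with all gaps at least $N$. Then \eqref{sys} has a solution, defined for
all real $t$, whose successive amplitudes satisfy
\[
\xi_j>X\ \text{ for } j\in\Lambda,\qquad
\xi_j<X\ \text{ for } j\notin\Lambda .
\]
If $\Lambda$ is periodic, the solution can be chosen periodic. The system
is chaotic. It has uncountably many bounded, aperiodic, perpetually
bouncing solutions, and their turning points form a set of positive
Hausdorff dimension.
\end{theorem}

\begin{proof}
\emph{A barrier.} Take $X$ and $u_*$ from \eqref{X}, and $\delta<X$ from
Lemma~\ref{small}. Since $F^i(X)\to0$, we can take $u_*$ so close to $1$
that the amplitudes $\beta_1=X,\beta_2,\dots$ of the closed trajectory
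from $(X,u_*)$ decrease strictly until they are below $\delta$. By
Lemma~\ref{small} there is a first $m$ with $\beta_{m+1}\ge\beta_m$, and
$\beta_m<\delta$. Redefine $\beta_i=\beta_m$ for $i>m$. Then
\begin{equation}\label{bar}
U(\beta_1,\beta_2)=u_*,\qquad
U(\beta_i,\beta_{i-1})+U(\beta_i,\beta_{i+1})\ge0\quad(i\ge2).
\end{equation}
The inequality follows from \eqref{rec} for $i<m$, from \eqref{rec} and
the monotonicity of $U$ for $i=m$, and from Lemma~\ref{small} for $i>m$.
Also $\beta_i>F^i(X)$, by \eqref{edge}.

Let $I_n$ be the set of $u\in[-u_*,u_*]$ for which the $n$ amplitudes
following $(X,u)$ exist and are at most $\beta_1,\dots,\beta_n$
respectively. These sets are compact and nested. Their intersection is
empty by Lemma~\ref{small}. Fix $n$ with $I_n=\emptyset$, and put
$N=2\max(m,n)+1$.

\emph{A fixed point.} For $j\notin\Lambda$ let $d_j$ be the distance from
$j$ to $\Lambda$. For $j\in\Lambda$ let $l_j$ be the larger of the two
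adjacent gaps. Define
\[
J_j=[F^{d_j}(X),\beta_{d_j}]\quad(j\notin\Lambda),\qquad
J_j=[X,\Xi_{l_j}]\quad(j\in\Lambda),\qquad
\mathcal B_\Lambda=\prod_{j\in\mathbb Z}J_j .
\]
Let $\pi_j$ be the nearest-point projection onto $J_j$. Define
$G:\mathcal B_\Lambda\to\mathcal B_\Lambda$ by
\[
G_j=\pi_j(\xi_j-\Phi_j)\quad(j\notin\Lambda),\qquad
G_j=\pi_j(\xi_j+\Phi_j)\quad(j\in\Lambda).
\]
In the product topology $G$ is a continuous map of a compact convex set
into itself. By the Schauder--Tychonoff theorem it has a fixed point
$(\xi_j)$. If $\Lambda$ is periodic, we restrict $G$ to the sequences with
the same period. We show in four steps that every fixed point gives the
required solution.

(i) \emph{$\Phi_j\ge0$ for $j\notin\Lambda$.} If $\Phi_j<0$, then
$\xi_j=\beta_d$ with $d=d_j$. For $d\ge2$ the two neighbours of $\xi_j$
are at most $\beta_{d-1}$ and $\beta_{d+1}$, because $N\ge2m+1$. So
$\Phi_j\ge0$ by \eqref{bar}. For $d=1$ one neighbour is at most $\beta_2$,
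and \eqref{bar} and \eqref{X2} give $\Phi_j>u_*-u_*=0$. Both cases are
contradictions.

(ii) \emph{$|U(\xi_j,\xi_{j\pm1})|<1$ for all $j$.} Suppose
$U(\xi_j,\xi_{j+1})=1$. By \eqref{edge} and \eqref{X2} we have
$\xi_{j+1}<X$, so $j+1\notin\Lambda$, and $U(\xi_{j+1},\xi_j)=-1$. Now (i)
forces $U(\xi_{j+1},\xi_{j+2})=1$. By induction $\Lambda$ has no element
greater than $j$, which is false. The same argument works in the opposite
direction. The value $-1$ is then excluded by \eqref{edge}.

(iii) \emph{$\Phi_j=0$ and $\xi_j<X$ for $j\notin\Lambda$.} By (ii),
$\xi_{i\pm1}>F(\xi_i)$ for all $i$. Hence $\xi_j>F^{d_j}(X)$, which
excludes $\Phi_j>0$ at a fixed point. The equality $\xi_j=X$ would require
$d_j=1$, and we saw in (i) that it gives $\Phi_j>0$. In particular,
between consecutive elements of $\Lambda$ the sequence follows a true
trajectory.

(iv) \emph{$\Phi_j=0$ and $\xi_j>X$ for $j\in\Lambda$.} Suppose
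$\Phi_j>0$. Then $\xi_j=\Xi_{l_j}$, and one of the numbers
$U(\xi_j,\xi_{j\pm1})$ is positive. By (iii) and Lemma~\ref{infl}, the
amplitude at the next element of $\Lambda$ in that direction is less than
$X$, a contradiction. So $\Phi_j\le0$. Suppose next that $\xi_j=X$. The
$n$ amplitudes following $(X,U(X,\xi_{j+1}))$ are $\xi_{j+i}\le\beta_i$.
Since $I_n$ is empty, \eqref{X2} gives $U(X,\xi_{j+1})>u_*$, and then
$\Phi_j>0$. This has just been excluded. Hence $\xi_j>X$, which also
excludes $\Phi_j<0$.

By \eqref{rec}, $(\xi_j)$ is the amplitude sequence of a closed
trajectory. In both time directions this trajectory returns infinitely
often to a compact subset of $\mathbb R^3$, so it exists for all $t$.

\emph{Entropy and dimension.} Fix $M>N$. The sets $\Lambda$ with all gaps
in $[N,M]$ form a subshift of finite type
$\Sigma_M\subset\{0,1\}^{\mathbb Z}$. Its entropy is $\ln\lambda>0$, where
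\begin{equation}\label{ent}
\lambda^{-N}+\lambda^{-N-1}+\dots+\lambda^{-M}=1 .
\end{equation}
The pairs $(\Lambda,(\xi_j))$ with $\Lambda\in\Sigma_M$,
$(\xi_j)\in\mathcal B_\Lambda$ and all $\Phi_j=0$ form a compact
shift-invariant set. Steps (i)--(iv) apply to each of them. So the map
sending a pair to $(\xi_0,U(\xi_0,\xi_1))$ is a homeomorphism onto a
compact $T$-invariant set $K$, on which $|u|<1$ and $\xi\ne X$. The coding
$K\to\Sigma_M$ is continuous and onto. Hence $T$ has entropy at least
$\ln\lambda$ on $K$. The durations of the swings are bounded on $K$, so
the flow has positive entropy too.

The maps $T^{\pm1}$ are Lipschitz on $K$, and $K$ is at a positive
distance from the line $\xi=X$. The coding is therefore H\"older
continuous for the usual metric on sequences. The aperiodic elements of
$\Sigma_M$ have positive Hausdorff dimension, and so does their preimage.
Finally, the amplitudes of these solutions rise and fall infinitely often.
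Since $\dot E=-6Hy^2$, the sign of $H$ changes infinitely often in both
time directions.
\end{proof}

For even power-law potentials, plateau potentials and the
Damour--Mukhanov potentials \cite{DM} studied in \cite{PT,T} we have
$k_\infty=0$. All of them are thus chaotic for every $C\le0$.

\section{Quadratic and steeper potentials}

For $C=0$ and $xk\ge1$ we can say much more. We use two estimates, proved
in the Appendix.
\begin{itemize}
\item[(A)] If $k\ge\max(1,1/x)$ on $(0,\xi]$, then $U(\xi,\xi)>0$.
\item[(B)] If $xk\ge1$, $k$ is non-increasing for $x>0$ and
$k(X)=\sqrt2$, then $A(X,0)=\infty$.
\end{itemize}

\begin{theorem}\label{dich}
Let $C=0$, and let $V/\varphi^2$ be non-decreasing for $\varphi>0$, that
is, $xk\ge1$.
\begin{itemize}
\item[(a)] If $k\ge1$ for all $x>0$, then along every solution the field
and its energy density are unbounded both in the future and in the past.
The system is regular.
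\item[(b)] Let $k$ be non-increasing for $x>0$, with $k_\infty<1$, and let
$k(X)=\sqrt2$. Then Theorem~\ref{main} holds with this $X$ and $N=1$.
Conversely, every solution with a two-sided infinite sequence of turning
points has all $\xi_j\ne X$, and the set $\{j:\xi_j>X\}$ is unbounded in
both directions. The supremum of the entropies of $T$ on compact invariant
sets is at least $\ln2$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $k\ge1$ on $(0,R]$. We claim that no closed trajectory has an
infinite sequence of successive amplitudes in $(0,R]$. If
$\xi_j\ge\xi_{j-1}$ and $\xi_j\ge\xi_{j+1}$ in such a sequence, then
$\Phi_j\ge2U(\xi_j,\xi_j)>0$ by (A), contrary to \eqref{rec}. So the
sequence is eventually monotone and has a limit $\xi_*$.
Lemma~\ref{small} excludes $\xi_*=0$. If $\xi_*>0$, then \eqref{rec} gives
$U(\xi_*,\xi_*)=0$, contrary to (A). This proves the claim.

In case (a) the claim holds for every $R$. So either the future amplitudes
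are unbounded, or the turning points cease and $|x|\to\infty$. Time
reversal gives the same for the past. The energy density is unbounded
because $W\to\infty$ as $|x|\to\infty$.

In case (b), estimate (B) gives \eqref{X} with $u_*=0$. By \eqref{X2},
$\Phi_j>0$ whenever $\xi_j=X$, whatever the neighbouring amplitudes are.
Together with the claim for $R=X$, this proves the converse assertion. Now
repeat the proof of Theorem~\ref{main} with $\beta_i=X$ for all $i$. The
barrier and the restriction on the gaps served only to find the sign of
$\Phi_j$ at $\xi_j=\beta_{d_j}$ and at $\xi_j=X$. That sign is now known,
so we may take $N=1$. For $N=1$ the root of \eqref{ent} tends to $2$ as
$M\to\infty$.
\end{proof}

Part (b) covers $V\propto\varphi^{2p}$ for every integer $p\ge1$, with
$X=p/\sqrt2$. For the massive field the dividing amplitude is
$|\varphi|=\sqrt{3/8\pi}\,m_P$. Part (a) does not need monotonicity of
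$k$. It therefore also covers the very steep potential
$V\propto\sinh^2(\varphi^2/2\varphi_0^2)$ of \cite{steep,T} whenever that
potential has no Page points.

\section{Steep potentials and non-zero $C$}\label{secC}

We now allow either sign of $C$. The two functions used in the next proof
are standard coordinates on the configuration space $(a,\varphi)$.

\begin{theorem}\label{reg}
(a) If $k\ge\frac32\coth\frac32x$ for $x>0$, then for every $C$ all
solutions have a finite lifetime, and the system is regular.

(b) For any potential of our class put
$\eta(x)=\max(0,\,1-k\tanh2x)$ and
\begin{equation}\label{c0}
c_0^2=\sup_{x>0}\frac{4\eta^2}{(1+2\eta)^3\,W},\qquad c_0\ge0 .
\end{equation}
Then $c_0$ is finite, and the system is regular for $c>c_0$.
\end{theorem}

\begin{proof}
(a) Eliminating $c$ from \eqref{sys} gives
$2\dot H=3(W-y^2-H^2)-a^{-2}$. For $S=a^{3/2}\cosh\frac32x$ we obtain
\[
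\ddot S=\tfrac32a^{3/2}\Big[\Big(\tfrac32W-\frac1{2a^2}\Big)
\cosh\tfrac32x-kW\sinh\tfrac32x\Big]\le-\tfrac34S^{-1/3}.
\]
A positive concave function on a half-line grows at most linearly. If a
solution existed for all $t\ge0$, we would therefore have
$\int S^{-1/3}dt=\infty$ and $\dot S\to-\infty$, contradicting $S>0$. The
past is treated by time reversal.

(b) The function $\eta$ vanishes near $x=0$ and is less than $1$, so
$c_0<\infty$. Take $f=\tanh2x$ in \eqref{P}. Then $f'+2f^2=2$, and the
time derivative of $a^2\cosh2x$ is $2aP$. On a compact invariant set
$a^2\cosh2x$ attains its minimum, and there $P=0$ and $\dot P\ge0$.

The condition $\dot P\ge0$ gives $x\ne0$ and $\tau:=c/(a^3W)\le2\eta<2$.
The condition $P=0$ gives $H^2\le y^2$, so $W(1+\tau)\le a^{-2}$ by
\eqref{sys}. Cubing this inequality, we get
\[
c^2W\le\frac{\tau^2}{(1+\tau)^3}\le\frac{4\eta^2}{(1+2\eta)^3},
\]
because the middle expression increases on $[0,2]$. Hence $c\le c_0$.
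\end{proof}

For the massive field $W=m^2x^2$ and $k=1/x$. Where $\eta>0$ we have
$x>0.95$, $\tanh2x>0.95$ and $x=\tanh(2x)/(1-\eta)$. The function
$2\eta(1-\eta)(1+2\eta)^{-3/2}$ has its maximum at
$\eta=(\sqrt{13}-3)/2$, and this maximum is less than $0.208$. So
$mc_0<0.22$, and the system is regular for $Cm>0.027\,m_P^2$. The
threshold found numerically in \cite{KKST} is $0.023\,m_P^2$.

For $V=M_0^4(\cosh(\varphi/\varphi_0)-1)$ we have
\[
W\propto\sinh^2\kappa x,\qquad k=\kappa\coth\kappa x,\qquad
k_\infty=\kappa=\sqrt{\frac{3}{16\pi}}\,\frac{m_P}{\varphi_0}.
\]
Here $k$ decreases with $x$, increases with $\kappa$, and satisfies
$xk\ge1$. For $\kappa\ge1$ we have $k>\coth2x$, so $c_0=0$. The three
theorems now give the following result.

\begin{corollary}
Let $V=M_0^4(\cosh(\varphi/\varphi_0)-1)$.
\begin{itemize}
\item For $C=0$ the system is chaotic if
$\varphi_0>\sqrt{3/16\pi}\,m_P$, and regular otherwise.
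\item For every $C<0$ it is chaotic if $\varphi_0>m_P/\sqrt{12\pi}$, and
regular otherwise.
\item For every $C>0$ it is regular if
$\varphi_0\le\sqrt{3/16\pi}\,m_P$.
\end{itemize}
\end{corollary}

Both constants in \eqref{hyp} are therefore optimal. The reason for the
jump at $C=0$ is visible in \eqref{const}. A bounce at a very large field
value takes place at a very small $a$. There the term $c/a^3$ dominates
the curvature, however small $|c|$ is.

\section{Conclusions}

We have proved that a closed FRW Universe with a scalar field is chaotic
for every potential of our class with $k_\infty<1$ if $C=0$, and with
$k_\infty<3/2$ if $C<0$. Neither bound can be improved. For the massive
field this establishes the uncountability and the positive dimension
conjectured in \cite{Page}, for solutions bounded in both time directions.

If $V/\varphi^2$ is non-decreasing and $V'/V$ is non-increasing, only two
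regimes are possible at $C=0$. When $k_\infty\ge1$, every solution is
singular in the past and in the future. When $k_\infty<1$, a two-sided
sequence of large and small oscillations occurs if and only if it has
infinitely many large ones in each direction. This proves the abrupt
transition observed numerically in \cite{steep}. Our entropy bound $\ln2$
is measured per turning point, whereas the value in \cite{KKST} refers to
a different Poincar\'e section.

For the hyperbolic cosine potential the critical $\varphi_0$ is constant
on the whole half-line $C<0$ and is discontinuous at $C=0$. The value
obtained in \cite{T} in the limit $C\to-\infty$ thus applies to an
arbitrarily small negative $C$. A positive $C$ above the bound \eqref{c0}
destroys chaos for every potential of our class.

We have not proved that a sequence determines its solution uniquely, or
that the non-singular solutions have zero measure. The exact threshold for
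$C>0$ and the boundaries of the ``strong chaos'' regime of \cite{T} are
also not determined here.

\appendix
\section{Appendix}

We prove the two estimates used in Section~5. In both of them $c=0$.

\subsection{Estimate (A)}

The symmetric swing has $H=0$ at $x=0$. So it suffices to show that a
closed swing starting from $-\xi$ with $H\le0$ has $H<0$ at $x=0$. We
consider only $x\le0$.

With $f=-1$, formula \eqref{P} gives $P\le0$, that is, $H\le y$. Wherever
$H\ge0$ we therefore have $W=a^{-2}+H^2-y^2\le a^{-2}$, and so
$a\ddot a\le1-2\dot a^2$. Since $\dot a\le0$ initially,
$\dot a\le1/\sqrt2$ throughout. Consequently
\begin{equation}\label{A1}
W\ge3H^2-y^2\qquad\text{wherever } H\ge0 .
\end{equation}

Now put $\varepsilon=\max(0,1+x)$ and $\sigma=1-\varepsilon^2$, and take
$f=-\sigma$. The assumption on $k$ gives $fk\ge1+\varepsilon$. The bracket
in \eqref{P} is thus at most
\[
b=-\varepsilon W+2\varepsilon\big[1-\varepsilon(1+\sigma)\big]y^2 .
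\]
If $\varepsilon\le2/3$ and $P\ge0$, then $H\ge\sigma y$, and \eqref{A1}
gives
\[
b\le\varepsilon^2(1+\sigma)(3\varepsilon-2)y^2\le0 .
\]
If $2/3\le\varepsilon<1$ and $y>0$, then $b<0$, because
$1-\varepsilon(1+\sigma)=(1-\varepsilon)(1-\varepsilon-\varepsilon^2)<0$.
So $P$ never becomes positive, and it strictly decreases just before
$x=0$. At $x=0$ we obtain $aH=P<0$.

\subsection{Estimate (B)}

Put $z_1=1/\sqrt2$. The assumptions give $X\ge z_1$ and
$k\ge1/\min(x,z_1)$ on $(0,X]$. By concavity, $\tanh2x\ge\min(x,z_1)$ for
$x\ge0$. Take
\[
f=\max(x,-z_1)\quad(x\le0),\qquad f=\tanh2x\quad(x\ge0).
\]
Then $fk\ge1$ and $f'+2f^2\le2$ on $[-X,X]$. On the swing from the turning
point $(X,0)$ we have $P=0$ initially. By \eqref{P}, $H\le-fy$ as long as
$x\le X$.

Let $B=\Omega^{-3}$. From $(y^2)_x=-6Hy-W'$ we get $(By^2)_x\ge-BW'$.
Integration gives, for $0\le x\le X$,
\begin{equation}\label{B1}
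B(x)\,y^2\ge\int_0^X\Delta(z)W'(z)\,dz,\qquad \Delta(z)=B(-z)-B(z).
\end{equation}
The ratio
\[
Q(z)=\frac{B(-z)}{B(z)}
=\exp\Big(6\int_0^z\big[\tanh2v-\min(v,z_1)\big]dv\Big)
\]
is strictly increasing. So $\Delta>0$ for $z>0$, and by \eqref{B1} the
swing reaches $x=X$ with $y>0$.

For $0<z\le z_1$ we have
\[
\Delta=e^{-3z^2}-\cosh^{-3}2z,\qquad
\Delta'=6zB(z)\Big[\frac{\tanh2z}{z}-Q(z)\Big].
\]
The last bracket is decreasing, so the minimum of $\Delta$ on $[1/4,z_1]$
is attained at an endpoint. Direct evaluation gives
\[
\Delta(1/4)>0.131,\qquad \Delta(z_1)>0.126,\qquad B(z_1)<0.0968 .
\]
Hence $\Delta>1.3B(z_1)\ge1.3B(X)$ on $[1/4,z_1]$. On $[z_1,X]$ we have
likewise $\Delta=(Q-1)B\ge(Q(z_1)-1)B(X)>1.3B(X)$.

Since $W/x^2$ is non-decreasing and $X\ge z_1$, we have
$W(1/4)\le W(X)/8$. At $x=X$, inequality \eqref{B1} now gives
$y^2\ge1.3\cdot\frac78\,W$, so $W<0.88\,y^2$. Also
$H\le-y\tanh\sqrt2<-0.888\,y$. Therefore
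\[
3Hy+\sqrt2\,E<\big(1.88\sqrt2-2.664\big)y^2<0 .
\]
Lemma~\ref{trap} with $x_1=X$ and $\bar k=\sqrt2$ gives $A(X,0)=\infty$.

\end{document}
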